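\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setenumerate[0]{label=(\alph*)}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\fil}{Fil}
\DeclareMathOperator{\cent}{Cent}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\std}{\mathrm{Std}}
\newcommand{\ha}{\mathrm{Ha}}
\newcommand{\Hdg}{\mathrm{Hdg}}
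\newcommand{\Conj}{\mathrm{conj}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\clp}{\mathsf{clp}}
\newcommand{\type}{\mathsf{type}}
\newcommand{\fp}{\mathbf{F}_p}
\newcommand{\GZip}{\mathop{\text{$G$-{\tt Zip}}}\nolimits}
\newcommand{\Asf}{\mathsf{A}}
\newcommand{\Bsf}{\mathsf{B}}
\newcommand{\Csf}{\mathsf{C}}
\newcommand{\Dsf}{\mathsf{D}}

\title[A short proof of Ogus' Principle for Zip period maps]{A short proof of Ogus' Principle for Zip period maps: The Hasse invariant's vanishing order via homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldring and Reppen proved, for five families of triples $(G,\mu,r)$, that the Hasse invariant on the stack of $G$-Zips vanishes at each point to order equal to the conjugate line position. Their proof computes both numbers case by case. We give one short argument for all five families, which computes neither. When $\mu$ is minuscule, the Hasse invariant is locally a unit times a nonzero homogeneous polynomial, whose degree records the position of the conjugate line. The argument also proves their conjecture for Hodge-type Shimura varieties.
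\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Ogus \cite{Og1,Og2} discovered that, in suitable families of Calabi-Yau varieties in characteristic $p$, the multiplicity of the Hasse locus at a point can be read off from the Hodge and conjugate filtrations at that point. Goldring and Reppen \cite{GR} formulated this principle on stacks of $G$-Zips and verified it for five families of classical groups and representations. They also asked for a conceptual reason why it holds \cite[\S1.6]{GR}. This paper gives such a reason, and with it a short proof of their main theorem. The only facts about reductive groups that we need are the Bruhat decomposition and the structure of the big cell.

\subsection{Ogus' Principle for Zip period maps}
Let $p$ be any prime and $k$ an algebraic closure of $\fp$. Fix a connected, reductive $\fp$-group $G$, a cocharacter $\mu$ of $G_k$ with centralizer $L$, and an $\fp$-representation $r\colon G\to\GL(V)$. Let $\GZip^\mu$ be the stack of Pink-Wedhorn-Ziegler \cite{PWZ}.

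\subsubsection{The Hasse invariant and the conjugate line position}
\label{sec-defs}
The following definitions are those of \cite[\S1.2]{GR}. The representation $r$ gives an $F$-Zip on $\GZip^\mu$. This is a vector bundle with a descending Hodge filtration, an ascending conjugate filtration, and isomorphisms from the Frobenius pullbacks of the Hodge graded pieces to the conjugate graded pieces.

Call $r$ of \emph{CY-type} if its highest $\mu$-weight $h$ has multiplicity one. Then the first graded piece $\mathcal L$ of the Hodge filtration is a quotient line bundle. The first nonzero step of the conjugate filtration is a line subbundle identified with $\mathcal L^{(p)}$, the \emph{conjugate line}. The \emph{Hasse invariant} $\ha(G,\mu,r)$ is the projection $\mathcal L^{(p)}\to\mathcal L$ of the conjugate line. The \emph{conjugate line position} $\clp_x(G,\mu,r)$ is the number of distinct proper steps of the Hodge filtration that contain the conjugate line at $x$.

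\emph{Ogus' Principle} for $(G,\mu,r)$ is the assertion that $\ha(G,\mu,r)$ is not identically zero and that
\[
\ord_x\ha(G,\mu,r)=\clp_x(G,\mu,r)\qquad\text{for all }x\in\GZip^\mu(k).
\]
Both sides are preserved by pullback along a smooth Zip period map $\zeta\colon X\to\GZip^\mu$, so the principle passes to every such $X$.

\begin{theorem}[{Goldring-Reppen \cite[\S1.2]{GR}}]
\label{th-GR}
Each of the following triples satisfies Ogus' Principle:
\begin{enumerate}
\item\label{item-GL} $G=\GL(n)$, $\type(L)=\Asf_{n-2}$, $r=\wedge^n(\std\oplus\std^\vee)$;
\item\label{item-GSp} $G=\GSp(2n)$, $\type(L)=\Asf_{n-1}$, $r=\wedge^n\std^\vee$;
\item\label{item-B} $G=\SO(2m+1)$, $\type(L)=\Bsf_{m-1}$, $r=\std$;
\item\label{item-D} $G=\SO(2m)$, $\type(L)=\Dsf_{m-1}$, $r=\std$;
\item\label{item-GL4} $G=\GL(4)$, $\type(L)=\Asf_1\times\Asf_1$, $r=\wedge^2\std$.
\end{enumerate}
\end{theorem}

As in \cite{GR}, the $\mu$-weights of $\std$ in \ref{item-B} and \ref{item-D} are $1,0,-1$, the outer two with multiplicity one. In \ref{item-GL}, the Hodge filtration of $\std\oplus\std^\vee$ has two graded pieces of rank $n$, as in \cite[\S5.3]{GR}. That is, $\mu$ is conjugate to a nonzero multiple of $(1,\dots,1,-1)$.\footnote{One gets the same stack and, up to numbering, the same filtrations by taking $\mu=(1,\dots,1,0)$ and applying a Tate twist to $\std^\vee$. Some such normalization is needed: for $\mu=(1,\dots,1,0)$ and no twist, the highest $\mu$-weight of $r$ has multiplicity two.}

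\subsubsection{A uniform criterion}
We deduce Theorem~\ref{th-GR} from a statement that mentions no particular group.

\begin{theorem}
\label{th-main}
Let $r$ be of CY-type, with $\ha(G,\mu,r)$ not identically zero. Suppose there is an integer $c\geq1$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{cond-min} every $\mu$-weight of $\Lie G_k$ lies in $\{-c,0,c\}$;
\item\label{cond-gap} the $\mu$-weights of $r$ are $h,h-c,\dots,h-sc$ for some $s\geq0$.
\end{enumerate}
Then $(G,\mu,r)$ satisfies Ogus' Principle.
\end{theorem}

For $c=1$, the conditions say that $\mu$ is minuscule and that the Hodge numbers of $r$ have no gaps. Neither condition can be omitted (Remark~\ref{rmk-sharp}). The group need not be split, and $r$ need not be irreducible.

\subsection{Ogus' Principle for Hodge-type Shimura varieties}
Let $S_K$ be the special $k$-fiber of a Hodge-type Shimura variety with hyperspecial level at $p$. Let $Y/S_K$ be the abelian scheme, of relative dimension $n$, given by a symplectic embedding (see \S\ref{sec-shimura}). The next statement is the conjecture of \cite[\S1.3]{GR}. It was proved by Reppen \cite{Re} for Hilbert modular varieties, and in \cite{GR} for Siegel varieties and some unitary ones.

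\begin{corollary}
\label{cor-shimura}
If the conjugacy class of $\mu$ is defined over $\fp$, then for all $x\in S_K(k)$,
\[
\ord_x\ha(H^n_{\dR}(Y/S_K))=\clp_x(H^n_{\dR}(Y/S_K)).
\]
The common value is the $a$-number of $Y_x$.
\end{corollary}

\subsection{Approaches to Ogus' Principle}
In \cite{GR}, the vanishing order is found by three methods: inductions on reduced words with root group identities in types $\Bsf$ and $\Dsf$, the Pl\"ucker embedding in type $\Asf$, and a determinant in type $\Csf$. The conjugate line position is computed separately from explicit models of $F$-Zips, and the answers are compared. We know of no other proof of Theorem~\ref{th-GR}.

Here both invariants are read off from one action of $\mu$. On $G_k$, the Hasse invariant is a matrix coefficient of $r$. The Bruhat decomposition moves any point to one at which the conjugate line is an eigenline of $\mu$. The eigenvalue gives the conjugate line position. It also gives the weight of the Hasse invariant on a transversal slice, where $\mu$ acts by dilations. Finally, a nonzero homogeneous polynomial vanishes at the origin to order exactly its degree. No derivative is taken, so no condition on $p$ arises.

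Two of these ingredients have precedents. The double cosets that we use are Wedhorn's Bruhat strata \cite{We}, and the constancy of the vanishing order along them is used for the Siegel case in \cite[\S6.2]{GR}. The dilation action at torus-fixed points of cominuscule flag varieties is a standard tool for computing multiplicities of Schubert varieties; see Ikeda-Naruse \cite[\S9]{IN} and Graham-Kreiman \cite{GK}. Our contribution is to observe that the degree for this action is the conjugate line position. The proof uses no result from these papers or from \cite{GR}.

We treat only the Hasse invariant of \S\ref{sec-defs}. The vanishing order of a non-ordinary Hasse invariant on unitary Shimura varieties is the subject of work of Goldring-Koskivirta-Reppen announced in \cite[\S I.1]{KLR}.

\subsection{Outline}
\S\ref{sec-background} recalls the standard facts that we use. Theorem~\ref{th-main} is proved in \S\ref{sec-homogeneity}. In \S\ref{sec-cases} we check its hypotheses for the triples of Theorem~\ref{th-GR} and for Shimura varieties. \S\ref{sec-beyond} records what the argument gives when $\mu$ is not minuscule.

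\section{Notation and background}
\label{sec-background}

\subsection{Reductive groups}
Fix a maximal torus $T\subset G$ over $\fp$. Everything in \S\ref{sec-defs} depends only on the conjugacy class of $\mu$, so we may assume that $\mu$ factors through $T_k$. Then so does its Frobenius twist $\mu^{(p)}$. Let $P\subset G_k$ be the parabolic subgroup of non-positive $\mu$-weights and $Q\subset G_k$ the parabolic subgroup of non-negative $\mu^{(p)}$-weights. Both contain $T_k$.

\subsubsection{The Bruhat decomposition}
\label{sec-bruhat}
Let $N$ be the normalizer of $T_k$ in $G(k)$. Then
\[
G(k)=P(k)\,N\,Q(k).
\]
This follows from \cite[14.12]{Bo}, since $P$ and $Q$ contain Borel subgroups containing $T_k$, and any two such Borel subgroups are conjugate under $N$.

\subsubsection{The big cell}
\label{sec-big-cell}
Let $\alpha_1,\dots,\alpha_e$ be the roots with $c_i:=\langle\alpha_i,\mu\rangle>0$, and let $x_{\alpha_i}$ be the corresponding root homomorphisms. For $z\in\mathbf A^e$, put $u(z):=x_{\alpha_1}(z_1)\cdots x_{\alpha_e}(z_e)$. Then $u$ is an isomorphism of varieties onto the unipotent radical of the parabolic opposite to $P$, and
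\[
P\times\mathbf A^e\to G_k,\qquad (a,z)\mapsto a\,u(z)
\]
is an open immersion \cite[14.4, 14.21]{Bo}. By the definition of a root homomorphism,
\begin{equation}
\label{eq-dilation}
\mu(t)\,u(z)\,\mu(t)^{-1}=u(t^{c_1}z_1,\dots,t^{c_e}z_e).
\end{equation}

\subsection{\texorpdfstring{$G$}{G}-Zips}
\label{sec-zips}
Write $V_j$ and $V'_j$ for the weight $j$ subspaces of $V_k$ under $\mu$ and $\mu^{(p)}$ respectively. Since $r$ is defined over $\fp$, the identification $V_k^{(p)}=V_k$ takes $V_j^{(p)}$ to $V_j'$. The group $P$ preserves each $V_{\leq j}:=\bigoplus_{i\leq j}V_i$, and $Q$ preserves each $V'_{\geq j}:=\bigoplus_{i\geq j}V'_i$.

For a $k$-scheme $S$ and $g\in G(S)$, the standard $G$-Zip attached to $g$ consists of the trivial torsor $G_S$, the subtorsors $P_S$ and $gQ_S$, and the isomorphism induced by left multiplication by $g$. This defines a smooth surjection
\[
\pi\colon G_k\to\GZip^\mu,
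\]
which presents the stack as a quotient of $G_k$ (see \cite[\S3.4]{PWZ}, with $\chi=\mu^{-1}$). The $F$-Zip obtained from the standard $G$-Zip via $r$ is therefore $V\otimes\mathcal O_S$, with
\begin{equation}
\label{eq-standard}
\fil^{-j}_{\Hdg}=V_{\leq j}\otimes\mathcal O_S,\qquad
\fil_{-j}^{\Conj}=g\,(V'_{\geq j}\otimes\mathcal O_S).
\end{equation}
Its isomorphisms on graded pieces are induced by the action of $g$ on $V_j^{(p)}=V'_j$.

\subsection{Order of vanishing}
For a function $f$ on a smooth $k$-variety, $\ord_xf$ is the supremum of the integers $i$ with $f\in\mathfrak m_x^i$. It is unchanged by multiplying $f$ by a unit and by pullback along a smooth morphism. For a section of a line bundle on $\GZip^\mu$, the order at $\pi(g)$ is the order at $g$ of its pullback along $\pi$.

\section{Homogeneity of the Hasse invariant}
\label{sec-homogeneity}
In this section $r$ is of CY-type, with highest $\mu$-weight $h$.

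\subsection{The two invariants as functions on \texorpdfstring{$G$}{G}}
Let $v$ span the line $V'_h$, and let $\ell\colon V_k\to k$ be a linear form with kernel $V_{\leq h-1}$. For $g\in G(k)$, set
\[
f(g):=\ell(gv),\qquad d(g):=\max\{d\geq0: gv\in V_{\leq h-d}\}.
\]
By \eqref{eq-standard}, the conjugate line at $g$ is spanned by $gv$, and $\ell$ trivializes $\pi^*\mathcal L$. So the regular function $f$ is $\pi^*\ha(G,\mu,r)$, up to a nonzero constant. The proper steps of the Hodge filtration are the $V_{\leq j}$ with $j<h$ a $\mu$-weight of $r$. Hence
\begin{equation}
\label{eq-dictionary}
\begin{aligned}
\ord_{\pi(g)}\ha(G,\mu,r)&=\ord_gf,\\
\clp_{\pi(g)}(G,\mu,r)&=\#\{j: V_j\neq0,\ h-d(g)\leq j<h\}.
\end{aligned}
\end{equation}

\begin{lemma}
\label{lem-nonzero}
If the conjugacy class of $\mu$ is defined over $\fp$, then $f\neq0$.
\end{lemma}
\begin{proof}
Choose $g\in G(k)$ with $g\mu^{(p)}g^{-1}=\mu$. Then $gv$ spans $V_h$, so $f(g)\neq0$.
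\end{proof}

\subsection{Order of vanishing of the Hasse invariant}
Give the variable $z_i$ the weight $c_i$ of \S\ref{sec-big-cell}.

\begin{proposition}
\label{prop-key}
Suppose $f\neq0$, and let $g\in G(k)$. There is a nonzero polynomial $F(z_1,\dots,z_e)$, all of whose monomials have weight $d(g)$, such that $\ord_gf=\ord_0F$.
\end{proposition}
\begin{proof}
Since $P$ preserves $\ker\ell$ and $Q$ preserves the line $kv$, there are characters $\nu$ of $P$ and $\psi$ of $Q$ with
\[
f(ayb)=\nu(a)\psi(b)f(y)\qquad(a\in P,\ y\in G_k,\ b\in Q).
\]
So $\ord_gf$ depends only on the double coset $PgQ$. The same is true of $d(g)$, because $P$ preserves every $V_{\leq j}$. By \S\ref{sec-bruhat}, we may assume that $g\in N$. The vector $v$ is a $T_k$-eigenvector, hence so is $gv$. Thus $gv$ lies in a single $\mu$-weight space, which must be $V_{h-d(g)}$.

Define $F(z):=\ell(u(z)gv)$. By \S\ref{sec-big-cell}, the map $(a,z)\mapsto a\,u(z)g$ identifies $P\times\mathbf A^e$ with an open neighborhood of $g$, on which
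\[
f(a\,u(z)g)=\nu(a)F(z).
\]
As $\nu$ is a unit, $\ord_gf=\ord_0F$. As $G_k$ is irreducible and $f\neq0$, also $F\neq0$. Finally, $\ell\circ\mu(t)=t^h\ell$ and $\mu(t)^{-1}gv=t^{d(g)-h}gv$. So \eqref{eq-dilation} gives, for all $t\in k^\times$,
\[
F(t^{c_1}z_1,\dots,t^{c_e}z_e)=\ell\bigl(\mu(t)\,u(z)\,\mu(t)^{-1}gv\bigr)=t^{d(g)}F(z).
\]
Since $k$ is infinite, every monomial of $F$ has weight $d(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Let $g\in G(k)$. By \ref{cond-min}, every $c_i$ equals $c$. So the polynomial $F$ of Proposition~\ref{prop-key} is nonzero and homogeneous of degree $d(g)/c$, whence $\ord_gf=d(g)/c$. By \ref{cond-gap} and \eqref{eq-dictionary}, the conjugate line position at $\pi(g)$ is also $d(g)/c$.
\end{proof}

\section{Ogus Principle in types \texorpdfstring{$\Asf$, $\Bsf$, $\Csf$ and $\Dsf$}{A, B, C and D}}
\label{sec-cases}

\subsection{Exterior powers}
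\begin{lemma}
\label{lem-wedge}
Let $\rho\colon G\to\GL(H)$ have exactly two $\mu$-weights $a>b$, each of multiplicity $n$. Then $\wedge^n\rho$ is of CY-type and satisfies \ref{cond-gap} with $c=a-b$. If $\rho$ is a closed immersion, then \ref{cond-min} holds for the same $c$.
\end{lemma}
\begin{proof}
We have $\wedge^nH_k=\bigoplus_{i=0}^n\wedge^{n-i}H_a\otimes\wedge^iH_b$. The $i$th summand is nonzero of weight $na-ic$, and it is a line for $i=0$. If $\rho$ is a closed immersion, then $\Lie G_k$ embeds in $\End(H_k)$, whose weights are $0,\pm c$.
\end{proof}

\subsection{The five triples}
\begin{proof}[Proof of Theorem~\ref{th-GR}]
In \ref{item-GL}, \ref{item-GSp} and \ref{item-GL4}, Lemma~\ref{lem-wedge} applies to the closed immersions $\rho=\std\oplus\std^\vee$, $\std^\vee$ and $\std$ respectively. In \ref{item-B} and \ref{item-D}, we may take $\mu=(1,0,\dots,0)$ in the usual coordinates. The roots are among $\pm e_i\pm e_j$ ($i\neq j$) and $\pm e_i$, so they pair with $\mu$ to $0$ or $\pm1$. The $\mu$-weights of $\std$ are $1,0,-1$, the highest with multiplicity one. Thus in every case $r$ is of CY-type, and \ref{cond-min} and \ref{cond-gap} hold.

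The conjugacy class of $\mu$ is defined over $\fp$. This is clear when $G$ is split. For a non-split $\SO(2m)$, the cocharacter $\mu^{(p)}$ has the same weights and multiplicities on $\std$ as $\mu$. So it is one of the $(0,\dots,\pm1,\dots,0)$, which form a single Weyl orbit. Now apply Lemma~\ref{lem-nonzero} and Theorem~\ref{th-main}.
\end{proof}

\begin{remark}
The explicit orders found in \cite{GR} also follow. Suppose $\mu$ is defined over $\fp$, and let $\lambda$ be the $T$-weight of $v$. For $w\in N$, the vector $wv$ has weight $w\lambda$. So, under the hypotheses of Theorem~\ref{th-main}, the order along $PwQ$ is $\langle\lambda-w\lambda,\mu\rangle/c$. The values taken are $0,2$ in \ref{item-GL}, they are $0,1,\dots,n$ in \ref{item-GSp}, and they are $0,1,2$ in \ref{item-B}--\ref{item-GL4}.
\end{remark}

\subsection{Application to Shimura varieties}
\label{sec-shimura}
Let $G$ be the special fiber of the reductive model at $p$ of the group in the Shimura datum. Let $\mu$ be the Hodge cocharacter, which is minuscule by the axioms of a Shimura datum. The setting of \cite[\S\S1.1.1, 1.3]{GR} provides:
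\begin{enumerate}[label=(Z\arabic*)]
\item\label{Z1} a smooth morphism $\zeta\colon S_K\to\GZip^\mu$;
\item\label{Z2} a representation $\rho$ of $G$, with $\mu$-weights $0$ and $-1$ each of multiplicity $n$, whose $F$-Zip pulls back along $\zeta$ to $H^1_{\dR}(Y/S_K)$.
\end{enumerate}
For $p>2$ this is Zhang's theorem \cite{Zh}. For $p=2$, Corollary~\ref{cor-shimura} is to be read with \ref{Z1} and \ref{Z2} as hypotheses.

\begin{proof}[Proof of Corollary~\ref{cor-shimura}]
By Lemmas~\ref{lem-nonzero} and~\ref{lem-wedge}, Theorem~\ref{th-main} applies to $(G,\mu,\wedge^n\rho)$ with $c=1$. Since $H^n_{\dR}=\wedge^nH^1_{\dR}$, pullback along $\zeta$ gives the equality.

For the last claim, let $C=\fil^1_{\Hdg}$ and $D=\fil_0^{\Conj}$ in $H^1_{\dR}(Y_x)$. A basis adapted to both subspaces shows that the conjugate line $\wedge^nD$ lies in $\fil^i_{\Hdg}$ exactly when $i\leq\dim(C\cap D)$. This dimension is the corank of the Hasse-Witt map $D\to H^1_{\dR}(Y_x)/C$, which is the $a$-number of $Y_x$.
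\end{proof}

\section{Beyond the minuscule case}
\label{sec-beyond}

\subsection{An inequality}
Goldring and Reppen also ask when the vanishing order is at most the conjugate line position \cite[\S1.2]{GR}. The following sufficient condition puts no restriction on the $\mu$-weights of $\Lie G_k$.

\begin{corollary}
Let $r$ be of CY-type, with $\ha(G,\mu,r)$ not identically zero. If the $\mu$-weights of $r$ are consecutive integers, then $\ord_x\ha(G,\mu,r)\leq\clp_x(G,\mu,r)$ for all $x\in\GZip^\mu(k)$.
\end{corollary}
\begin{proof}
By \eqref{eq-dictionary}, the conjugate line position at $\pi(g)$ is $d(g)$. Since every $c_i\geq1$, a monomial of weight $d(g)$ has degree at most $d(g)$. Apply Proposition~\ref{prop-key}.
\end{proof}

\begin{remark}
\label{rmk-sharp}
Each condition of Theorem~\ref{th-main} is needed.
\begin{enumerate}
\item The triple $(\Sp(2n),(1,0,\dots,0),\std)$, $n\geq2$, satisfies \ref{cond-gap} with $c=1$, but the root $2e_1$ has $\mu$-weight $2$. If $g\in N$ and $gv\in V_{-1}$, the coordinate attached to this root is a monomial of $F$. So the order at $g$ is $1$, while the conjugate line position is $2$. This is the counterexample found in \cite[\S1.2]{GR}.
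\item Let $G=\GL(2)$ and $\mu=(1,0)$, so that \ref{cond-min} holds with $c=1$. Let $r$ be the representation $(g_{ij})\mapsto(g_{ij}^p)$, whose $\mu$-weights are $p$ and $0$. Then $f(g)=g_{11}^p$. Along $g_{11}=0$ the order is $p$ and the conjugate line position is $1$, so even the inequality fails.
\end{enumerate}
\end{remark}

\begin{thebibliography}{PWZ}

\bibitem[Bo]{Bo}
A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in Math. 126, Springer, 1991.

\bibitem[GR]{GR}
W.~Goldring and S.~Reppen, \emph{An Ogus Principle for Zip period maps: The Hasse invariant's vanishing order via `Frobenius and the Hodge filtration'}, arXiv:2404.05707.

\bibitem[GK]{GK}
W.~Graham and V.~Kreiman, \emph{Cominuscule points and Schubert varieties}, arXiv:1701.05956.

\bibitem[IN]{IN}
T.~Ikeda and H.~Naruse, \emph{Excited Young diagrams and equivariant Schubert calculus}, Trans. Amer. Math. Soc. 361 (2009), 5193--5221.

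\bibitem[KLR]{KLR}
J.-S.~Koskivirta, L.~La Porta and S.~Reppen, \emph{Singularities in the Ekedahl--Oort stratification}, arXiv:2506.16086.

\bibitem[Og1]{Og1}
A.~Ogus, \emph{On the Hasse locus of a Calabi-Yau family}, Math. Res. Lett. 8 (2001), 35--41.

\bibitem[Og2]{Og2}
A.~Ogus, \emph{Singularities of the height strata in the moduli of K3 surfaces}, in: Moduli of abelian varieties, Progr. Math. 195, Birkh\"auser, 2001, 325--343.

\bibitem[PWZ]{PWZ}
R.~Pink, T.~Wedhorn and P.~Ziegler, \emph{$F$-zips with additional structure}, Pacific J. Math. 274 (2015), 183--236; arXiv:1208.3547.

\bibitem[Re]{Re}
S.~Reppen, \emph{On the Hasse invariant of Hilbert modular varieties mod $p$}, arXiv:2306.15224.

\bibitem[We]{We}
T.~Wedhorn, \emph{Bruhat strata and $F$-zips with additional structure}, M\"unster J. Math. 7 (2014), 529--556.

\bibitem[Zh]{Zh}
C.~Zhang, \emph{Ekedahl-Oort strata for good reductions of Shimura varieties of Hodge type}, Canad. J. Math. 70 (2018), 451--480; arXiv:1312.4869.

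\end{thebibliography}
\end{document}
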